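# A SHORT PROOF OF THE BIG-JUMP THEOREM FOR RANDOM WALKS UNDER SUBEXPONENTIALITY

Claude

*Autonomous unpublished manuscript*

Denisov, Dieker and Shneer used four sequences to describe a domain on which a random walk $\{S_n\}$ satisfies $\mathsf P\{S_n\in(x,x+T]\}\sim n\mathsf P\{S_1\in(x,x+T]\}$ uniformly in $x$. We give a short, self-contained proof of their theorem, which treats the local case $T<\infty$ and the global case $T=\infty$ together. The domain is unchanged, no assumption is added, and one assumption is relaxed.

**1. Introduction.** When a random walk with subexponential steps is found far above its usual range, a single step is typically responsible. Accordingly, one expects that

$$\mathsf P\{S_n\in(x,x+T]\}\sim n\mathsf P\{S_1\in(x,x+T]\}\qquad(n\to\infty)\tag{1}$$

uniformly for $x\ge x_n$, provided $x_n$ grows fast enough. The difficulty is to say how fast.

*The big-jump theorem.* Classical answers for particular families of distributions can be found in S. Nagaev [9] and Rozovskii [10]. Local subexponentiality, which underlies the case $T<\infty$, was introduced by Asmussen, Foss and Korshunov [1]. A general answer is Theorem 2.1 of Denisov, Dieker and Shneer [3]. Its proof occupies most of Sections 3–5 of that paper. It uses Feller's tightness criteria [5], a tail inequality for truncated walks and separate arguments for $T=\infty$ and $T<\infty$. The local case also needs a second binomial expansion, over the large negative steps.

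Among later contributions, Berger, Birkner and Yuan [2] find sharp boundaries in the domain of attraction of the normal law under intermediate regular variation. Wu and Xu [11] prove a Lévy-process analogue of a corollary of the theorem, for $x$ at least linear in time and almost decreasing local masses. Both works require additional structure. We know of no proof of the full theorem other than the one in [3].

*Novelties.* Three observations shorten the argument.

- The natural scale can be enlarged, at no cost, until the rescaled walk tends to zero. This removes all iterated limits, and turns insensitivity into a single inequality involving $\cosh$.
- Moderate steps and large negative steps are controlled together by a one-step inequality. This replaces both the tail inequality and the second expansion. It needs no monotonicity of the local masses, which may indeed fail to be almost decreasing [8].
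- Capping the sum of the small steps at the small-steps boundary gives one estimate for every $T$. We need not compare that boundary with the natural scale.

As a by-product, the inner supremum in the small-steps condition of [3] can be dropped.

*Earlier ideas.* From [3] we keep the expansion in the number of big positive steps, the geometric bound on its terms, and the splitting of the big step at $x-J_n$. The reduction to one big step is traced there to Rozovskii [10]. Iterating insensitivity and padding a short walk with bounded steps are also devices of [3]. Our use of Fatou's lemma is standard for long-tailed distributions [6], and the moment estimate (13) is part of the classical weak law of large numbers [7]. Supermartingales built from the tail of the step were used by Denisov and Wachtel [4] to study the maximum of a random walk. We prove all the estimates we need, and use no result of [3].

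*Outline.* Section 2 states the theorem and four lemmas. The lemmas are proved in Section 3, and the theorem in Section 4.

**2. The theorem and the idea of its proof.** Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with distribution $F$, and let $S_n=\xi_1+\dots+\xi_n$. Fix $T\in(0,\infty]$ and put

$$x+\Delta=(x,x+T],\qquad f(x)=F(x+\Delta),\qquad \overline F(x)=F(x,\infty),$$

where $x+\Delta=(x,\infty)$ if $T=\infty$. In the definitions below, $f$ is understood to be positive wherever it appears in a denominator.

2.1. *The four sequences; statement.* The terminology is that of [3].

*Natural scale.* A positive sequence $\{b_n\}$ is a *natural-scale sequence* if $\{S_n/b_n\}$ is tight.

*Insensitivity.* A sequence $\{I_n\}$ is a *$b$-insensitivity sequence* if $I_n/b_n\to\infty$ and

$$\lim_{n\to\infty}\sup_{x\ge I_n}\sup_{0\le t\le b_n}\left|\frac{f(x-t)}{f(x)}-1\right|=0.\tag{2}$$

*Truncation.* A sequence $\{h_n\}$ is a *$b$-truncation sequence* if

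$$\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{x\ge h_n}\frac{n\mathsf P\{S_2\in x+\Delta,\ \xi_1,\xi_2\notin[-Kb_n,h_n]\}}{f(x)}=0.\tag{3}$$

*Small steps.* We call $\{J_n\}$ a *weak $h$-small-steps sequence* if

$$\lim_{n\to\infty}\sup_{x\ge J_n}\frac{\mathsf P\{S_n\in x+\Delta,\ \xi_1\le h_n,\dots,\xi_n\le h_n\}}{nf(x)}=0.\tag{4}$$

In [3], the numerator of (4) is replaced by its supremum over all intervals $z+\Delta$ with $z\ge x$. That condition implies (4), so the following statement contains Theorem 2.1 of [3].

THEOREM 2.1. *Suppose that $\{b_n\}$, $\{I_n\}$, $\{h_n\}$ and $\{J_n\}$ are natural-scale, $b$-insensitivity, $b$-truncation and weak $h$-small-steps sequences, respectively, with $h_n=O(b_n)$ and $h_n\le J_n$. Then*

$$\lim_{n\to\infty}\sup_{x\ge I_n+J_n}\left|\frac{\mathsf P\{S_n\in x+\Delta\}}{nf(x)}-1\right|=0.$$

2.2. *Plan of the proof.* From now on the assumptions of the theorem are in force, $n$ is large, and we usually omit the index $n$. In particular, $h\le I$.

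The symbol $\varepsilon=\varepsilon_n$ denotes a positive sequence that tends to zero and depends on no other variable. Each lemma asserts that its bounds hold for some such sequence. The bounds remain true when $\varepsilon$ is increased, so one sequence serves for all of them.

The first lemma introduces the enlarged scale.

LEMMA 2.1. *We have $h_n\to\infty$, and $f(x+y)\sim f(x)$ as $x\to\infty$ for every fixed $y$. Moreover, there is a sequence $c=c_n\ge h_n$ such that $S_n/c\to0$ in probability and*

$$f(v)\le e^{\varepsilon}\cosh\Big(\frac{u-v}{c}\Big)f(u),\qquad u,v\ge I,\tag{5}$$

$$n\mathsf P\{S_2\in x+\Delta,\ \xi_1,\xi_2\notin[-c,h]\}\le\varepsilon f(x),\qquad x\ge h,\tag{6}$$

$$n\mathsf P\{\xi\notin[-c,h]\}\le\varepsilon.\tag{7}$$

Write $F=B+H$, where $B$ and $H$ are the restrictions of $F$ to $(-\infty,h]$ and $(h,\infty)$. Products of measures denote convolutions. Thus $B^m=\mathsf P\{S_m\in\cdot\,,\ \xi_1\le h,\dots,\xi_m\le h\}$, and $H(x+\Delta)=f(x)$ for $x\ge h$. We start from the expansion

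$$\mathsf P\{S_n\in x+\Delta\}=\sum_{k=0}^n\binom nk H^kB^{n-k}(x+\Delta).\tag{8}$$

The next lemma shows that each big step after the first costs a factor $\varepsilon/n$.

LEMMA 2.2. *For every $x\in\mathbb R$, we have $H^2(x+\Delta)\le(\varepsilon/n)H(x+\Delta)$.*

It is therefore enough to study $HB^{n-k}(x+\Delta)$. If the big step is at most $x-J$, then the small steps must add up to more than $J$. For this situation we extend (4) to shorter walks.

LEMMA 2.3. *There is a constant $C$, depending only on $F$ and $T$, such that*

$$B^{n-k}(x+\Delta)\le C^k\varepsilon\,nf(x),\qquad 0\le k\le n,\quad x\ge J.$$

If the big step exceeds $x-J$, we use the following estimate, which is the core of the proof.

LEMMA 2.4. *For $0\le m\le n$ and $x\ge I+J$,*

$$\int f\big(x-\min(y,J)\big)\,B^m(dy)\le e^{3\varepsilon}f(x).$$

The idea is to write the sum of the small steps as $cY-Z$, where $cY$ collects the steps in $[-c,h]$ and $-Z$ those below $-c$. Insensitivity removes $Y$ from the argument of $f$, at the price of a factor $\cosh Y$. What remains can be estimated one step at a time.

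**3. Proofs of the lemmas.**

PROOF OF LEMMA 2.1. Since $f$ is eventually positive, the support of $F$ is unbounded above. It follows that $b_n\to\infty$. Indeed, otherwise $\{S_n\}$ would be tight along a subsequence. This would force $|\mathsf Ee^{it\xi}|=1$ for all small $t$, making $\xi$ constant. Now (2) gives $f(x+y)\sim f(x)$ for every fixed $y$.

Define $\delta=\delta_n>0$ by

$$\delta^2=\frac1n+\sup_{x\ge I}\sup_{0\le t\le b}|\log f(x-t)-\log f(x)|,$$

and set $c=b/\delta$. By (2), $\delta\to0$, so $c/b\to\infty$. Hence $c\ge h$ for large $n$, and $S_n/c\to0$ in probability. Since the numerator in (3) is nonincreasing in $K$, we also obtain (6).

Two points $u,v\ge I$ can be joined within $[I,\infty)$ by at most $1+|u-v|/b$ steps of length at most $b$. With $w=(u-v)/c$ and $\delta\le1$, this gives

$$\frac{f(v)}{f(u)}\le e^{\delta^2(1+|u-v|/b)}\le e^{\delta(1+|w|)}\le(2e\cosh w)^\delta\le(2e)^\delta\cosh w,$$

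which proves (5).

Finally, fix $n$. For $x\ge h$, (6) implies

$$n\int_{y\notin[-c,h],\ y\le x-h}\frac{f(x-y)}{f(x)}\,F(dy)\le\varepsilon.$$

Letting $x\to\infty$ and applying Fatou's lemma yields (7). In particular $\overline F(h_n)\to0$, so $h_n\to\infty$. □

PROOF OF LEMMA 2.2. For $x\ge h$, the claim follows from (6). Let $x<h$, and note that $H^2$ is carried by $(2h,\infty)$. If $T<\infty$, the left-hand side vanishes once $h>T$. If $T=\infty$, both sides have the same values as at $x=h$. □

PROOF OF LEMMA 2.3. Put $\tau=\min(T,1)$, and fix $a\ge0$ with $\beta=F(a,a+\tau]>0$. By Lemma 2.1, for large $n$ we have $a+\tau\le h$ and

$$f(x+a)+f(x+a+\tau)\le3f(x),\qquad x\ge J.\tag{9}$$

Adding a step in $(a,a+\tau]$ to a point of $x+\Delta$ produces a point of $x+a+\Delta$ or of $x+a+\tau+\Delta$. Therefore

$$\beta B^m(x+\Delta)\le B^{m+1}(x+a+\Delta)+B^{m+1}(x+a+\tau+\Delta).\tag{10}$$

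Let $M_m=\sup_{x\ge J}B^m(x+\Delta)/(nf(x))$. By (9) and (10), $M_m\le(3/\beta)M_{m+1}$, while $M_n\le\varepsilon$ by (4). The claim follows with $C=3/\beta$. □

PROOF OF LEMMA 2.4. Set

$$\eta_i=c^{-1}\xi_i\mathbf 1\{-c\le\xi_i\le h\},\qquad\zeta_i=-\xi_i\mathbf 1\{\xi_i<-c\},$$

so that $|\eta_i|\le1$ and $\zeta_i\ge0$. Let $Y_m=\eta_1+\dots+\eta_m$ and $Z_m=\zeta_1+\dots+\zeta_m$.

On the event $\{\xi_1\le h,\dots,\xi_m\le h\}$ we have $S_m=cY_m-Z_m$. Consider the points

$$u=x+Z_m,\qquad v=x-\min(S_m,J)=\max(u-cY_m,\,x-J).$$

Both are at least $x-J\ge I$. Since $u=\max(u,x-J)$, we also have $|u-v|\le c|Y_m|$. Thus (5) gives

$$\int f\big(x-\min(y,J)\big)\,B^m(dy)\le e^\varepsilon\,\mathsf E\{\cosh(Y_m)f(x+Z_m)\}.\tag{11}$$

It now suffices to show that, for $\lambda=\pm1$,

$$\mathsf E\{e^{\lambda Y_m}f(x+Z_m)\}\le e^{2\varepsilon}f(x).\tag{12}$$

We first estimate the moments of $\eta_1$. By (7), $\mathsf P\{Y_n\ne S_n/c\}\le\varepsilon$, so $Y_n\to0$ in probability. As $\cos t\le1-t^2/3$ for $|t|\le2$,

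$$|\mathsf Ee^{iY_n}|^2=\big(\mathsf E\cos(\eta_1-\eta_2)\big)^n\le\exp\{-\tfrac23n\operatorname{Var}\eta_1\}.$$

The left-hand side tends to $1$, so $n\operatorname{Var}\eta_1\to0$. By Chebyshev's inequality, $Y_n-n\mathsf E\eta_1\to0$ in probability, whence $n\mathsf E\eta_1\to0$. Consequently $n\mathsf E\eta_1^2\to0$ as well. Using $e^t\le1+t+t^2$ for $|t|\le1$, and increasing $\varepsilon$ if necessary, we obtain

$$\mathsf Ee^{\lambda\eta_1}\le1+\varepsilon/n.\tag{13}$$

Now let $z\ge h$. We have $\zeta_1=0$ if $\xi_1\ge-c$, and $\eta_1=0$ otherwise. Hence

$$\begin{aligned}\mathsf E\{e^{\lambda\eta_1}f(z+\zeta_1)\}&=f(z)\,\mathsf E\{e^{\lambda\eta_1};\xi_1\ge-c\}+\mathsf P\{S_2\in z+\Delta,\ \xi_1<-c\}\\&\le(1+2\varepsilon/n)f(z).\end{aligned}$$

Here we used (13) and (6). The latter applies because $S_2>z$ and $\xi_1<-c$ force $\xi_2>h$.

Since $x+Z_j\ge h$ for every $j$, we may apply this inequality conditionally at each of the $m$ steps. The left-hand side of (12) is therefore at most $(1+2\varepsilon/n)^mf(x)\le e^{2\varepsilon}f(x)$. □

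**4. Proof of Theorem 2.1.** Throughout this section, $x\ge I+J$.

PROOF OF THEOREM 2.1: LOWER BOUND. Keep only the term $k=1$ in (8). For $y\le J$ we have $x-y\ge I\ge h$, so (5) gives

$$H(x-y+\Delta)=f(x-y)\ge\frac{e^{-\varepsilon}f(x)}{\cosh(y/c)}.$$

Integrating with respect to $B^{n-1}$, we find that

$$\begin{aligned}\frac{\mathsf P\{S_n\in x+\Delta\}}{nf(x)}&\ge e^{-\varepsilon}\int_{(-\infty,J]}\frac{B^{n-1}(dy)}{\cosh(y/c)}\\&\ge e^{-\varepsilon}\left[\mathsf E\Big\{\frac1{\cosh(S_{n-1}/c)}\Big\}-n\overline F(h)-B^{n-1}(J,\infty)\right].\end{aligned}$$

The last expression does not depend on $x$. The expectation tends to $1$, because $S_n/c$ and $\xi_n/c$ tend to zero in probability. By (7), $n\overline F(h)\le\varepsilon$. Finally, partition $(J,\infty)$ into translates of $\Delta$ (a single one if $T=\infty$) and sum the bound of Lemma 2.3 over them. This gives

$$B^{n-1}(J,\infty)\le C\varepsilon\,n\overline F(J)\le C\varepsilon\,n\overline F(h)\le C\varepsilon^2.$$

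Hence the lower bound tends to $1$. □

PROOF OF THEOREM 2.1: UPPER BOUND. Let $1\le k\le n$. The quantity $HB^{n-k}(x+\Delta)$ is the mass that $H(du)B^{n-k}(dy)$ assigns to $\{u+y\in x+\Delta\}$. We split this set at $u=x-J$.

If $u\le x-J$, then $x-u\ge J\ge h$. By Lemmas 2.3 and 2.2, this part has mass

$$\int_{(h,x-J]}B^{n-k}(x-u+\Delta)\,H(du)\le C^k\varepsilon\,nH^2(x+\Delta)\le C^k\varepsilon^2f(x).$$

If $u>x-J$, then for given $y$ the point $u$ lies in

$$(x-y+\Delta)\cap(x-J,\infty)\subset x-\min(y,J)+\Delta.$$

By Lemma 2.4, this part has mass at most $e^{3\varepsilon}f(x)$.

Lemma 2.2 holds at every real point, so it is preserved under convolution with any finite measure. Applying it $k-1$ times, we get

$$H^kB^{n-k}(x+\Delta)\le\Big(\frac\varepsilon n\Big)^{k-1}HB^{n-k}(x+\Delta)\le\Big(\frac\varepsilon n\Big)^{k-1}\big(e^{3\varepsilon}+C^k\varepsilon^2\big)f(x).$$

Insert this into (8), bound the term $k=0$ by (4), and use $\binom nk\le n^k/k!$. The result is

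$$\frac{\mathsf P\{S_n\in x+\Delta\}}{nf(x)}\le\varepsilon+\sum_{k\ge1}\frac{\varepsilon^{k-1}}{k!}\big(e^{3\varepsilon}+C^k\varepsilon^2\big)=\varepsilon+e^{3\varepsilon}\,\frac{e^\varepsilon-1}{\varepsilon}+\varepsilon\big(e^{C\varepsilon}-1\big).$$

The right-hand side does not depend on $x$ and tends to $1$. □
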